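\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[title]{appendix}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{Approximate Secrecy Capacity of One-hop Wireless Networks with No or Partial Eavesdropper CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wiretap channel with helpers, the multiple access wiretap channel and the interference channel with an external eavesdropper, when only $m$ of the $K$ transmitters know the eavesdropper's channel. For the multiple access wiretap channel with $1\le m\le K$, we prove that the sum secure degrees of freedom (s.d.o.f.) equal $\frac{m(K-1)}{m(K-1)+1}$, for fixed and for fading gains. This answers a question of Mukherjee, Xie and Ulukus. For the fading interference channel, we prove that one uninformed transmitter already reduces the sum s.d.o.f.\ to $\frac{K-1}{2}$. We also go beyond degrees of freedom. With fixed gains and small outage probability, we determine the secrecy sum capacity of the multiple access wiretap channel to within a constant, for every $m$. With fading gains and $m=0$, we determine the secrecy capacity regions of all three networks to within a constant. The converses use two tools: a masking argument, which does not need the channel to vary, and a decomposition of an arbitrary code that avoids the $\log\log P$ loss of the aligned image sets bound.
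\end{abstract}

\section{Introduction}

Cooperative jamming protects a message best when the transmitters know how their signals combine at the eavesdropper. Such channel state information at the transmitters (CSIT) may be available to only a few of them, or to none. We ask what the secrecy capacity is in this situation, and what each informed transmitter is worth.

Mukherjee, Xie and Ulukus \cite{mxu} studied this question in terms of secure degrees of freedom (s.d.o.f.). With $K$ transmitters and no eavesdropper CSIT, they obtained $\frac{K-1}{K}$ for the wiretap channel with helpers and for the multiple access wiretap channel, and $\frac{K-1}{2}$ for the interference channel. Three issues remained. First, when $m$ transmitters of the multiple access channel are informed, they achieved $\frac{m(K-1)}{m(K-1)+1}$ and left its optimality open. Second, their multiuser converses use the aligned image sets bound of \cite{dj}. That bound needs gains that keep changing, and does not apply to a gain drawn once. Third, an s.d.o.f.\ result allows an error in the capacity that is unbounded in the power $P$.

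We settle the first issue for all codes, and also solve the corresponding problem for the fading interference channel. We settle the second for the multiple access channel. For the third, we give approximations with gaps independent of $P$.

Our first tool is a \emph{mask}, which is a linear combination of independent copies of the transmitted signals. If a mask hides each message separately, then it hides all of them when added to the legitimate output. The secure rate is then at most the entropy of the mask. We show that all the uninformed transmitters can share the mask of one informed transmitter. For fixed gains, this requires examining only $K-m+1$ eavesdropper states.

Our second tool is for fading gains. The aligned image sets bound says that the eavesdropper's output entropy is at least that of a legitimate receiver, up to $O(\log\log P)$. This loss is real: it is the logarithm in the area of a thickened planar Besicovitch set \cite{keich}. We therefore do not compare the two entropies directly. Instead, we assign to each input a box that the eavesdropper can almost identify, and inside which her output is almost uniform. The error terms grow when the boxes are small, but small boxes also waste signal space. The waste outweighs the errors.

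Our achievable schemes for the multiple access channel follow \cite{mxu}, with a sharper analysis. For the interference channel, we replace asymptotic alignment with an exact alignment over finitely many slots.

\subsection{Related Work}

With full eavesdropper CSIT, the sum s.d.o.f.\ of the three networks were found by Xie and Ulukus \cite{xu1,xu2}. We use conditional versions of their secrecy penalty and role of a helper lemmas. Finite-power bounds with a known eavesdropper appear in \cite{bsp,fw}. For partial CSIT, we recall a converse restricted to linear encoders in the later journal version of \cite{mxu}; we know of none for general codes.

Constant-gap approximations outside a small set of gains were developed in \cite{nm}. The matching of fading states that we use is ergodic alignment \cite{ngjv}, applied to secrecy in \cite{bu}. Sumset inequalities entered interference converses in \cite{eo,wsv}, and the one we need is due to Kaimanovich and Vershik \cite{kv}; see also \cite{madiman}. The proof of our box lemma combines the collision estimate of \cite{dj}, which parallels Kaufman's energy method \cite{kaufman}, with the familiar device from geometric measure theory of passing to a box of maximal density.

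\section{System Model and Definitions}

There are $K\ge2$ transmitters. All gains are drawn independently from a bounded density $f$ supported in $\{s:\Delta^{-1}\le|s|\le\Delta\}$, which is slightly more restrictive than in \cite{mxu}. \emph{Fixed} gains are drawn once, and \emph{fading} gains are drawn anew in each slot. The receivers know all gains. All transmitters know the legitimate gains $h$. The \emph{informed} transmitters $A=\{1,\dots,m\}$ also know the eavesdropper's gains $g$, and the \emph{blind} transmitters $B=\{m+1,\dots,K\}$ do not. Our schemes use this knowledge causally, and our converses allow it to be noncausal.

The messages $W=(W_1,\dots,W_K)$ are independent and uniform, with rates $R_i$ and sum rate $R$. The encoders use independent private randomness and have average power at most $P\ge16$. All noises are white Gaussian with unit variance. Logarithms are binary, $[K]=\{1,\dots,K\}$, and
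\begin{align}
L=\tfrac12\log P .
\end{align}

\subsection{Multiple Access Wiretap Channel and Helpers}

The outputs of the legitimate receiver and the eavesdropper are
\begin{align}
Y(t)=\sum_{i=1}^K h_i(t)X_i(t)+N(t),\qquad Z(t)=\sum_{i=1}^K g_i(t)X_i(t)+N_Z(t). \label{eq:mac}
\end{align}
The legitimate receiver decodes $W$. The wiretap channel with $K-1$ helpers is the case in which only one transmitter has a message.

\subsection{Interference Channel with an External Eavesdropper}

Here $Z$ is as in \eqref{eq:mac}, and receiver $i$ decodes $W_i$ from
\begin{align}
Y_i(t)=\sum_{j=1}^K h_{ji}(t)X_j(t)+N_i(t).
\end{align}

\subsection{Secrecy Capacity}

A code of length $n$ is required to satisfy
\begin{align}
\Pr[\hat W\ne W]\le\delta_n,\qquad I(W;Z^n\,|\,h,g)\le n\delta_n, \label{eq:req}
\end{align}
where $\delta_n\to0$. For fading gains, both quantities are averaged over the gains. We write $\mathcal C$ for the resulting capacity region and $C_s$ for the sum capacity.

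For fixed gains, we fix $h$ and require \eqref{eq:req} for each $g$ outside a set of probability at most $\epsilon$. This set may depend on $n$ and $P$. The message sets do not depend on $g$, and the power constraint holds for every $g$. The resulting sum capacity is denoted by $C_\epsilon$.

The sum s.d.o.f.\ is the limit of $C_s/L$, or of $C_\epsilon/L$ for small $\epsilon$, as $P\to\infty$. Codes that work for almost every $g$ once $P$ is large have vanishing outage probability, so our converse also covers that formulation.

\section{Main Results and Discussion}

Let $D=\max\{m,1\}(K-1)$. The implied constants depend only on $K$ and $f$, and for fixed gains also on $h$ and $\epsilon$.

\begin{Theo}\label{th:fixed}
Consider the multiple access wiretap channel with fixed gains. For almost every $h$, there is $\epsilon_0(h)>0$ such that, for all $0\le m\le K$ and $0<\epsilon<\epsilon_0(h)$,
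\begin{align}
C_\epsilon=\frac{D}{D+1}L+O(1).
\end{align}
\end{Theo}

\begin{Theo}\label{th:fading}
For the multiple access wiretap channel with fading gains and $0\le m\le K$,
\begin{align}
\frac{D}{D+1}L-O(1)\le C_s\le\frac{D}{D+1}L+O(\log L).
\end{align}
For $m=0$ and $m=K$, the term $O(\log L)$ can be replaced by $O(1)$.
\end{Theo}

\begin{Theo}\label{th:ic}
For the interference channel with fading gains and $m=0$, the region $\mathcal C$ is within Hausdorff distance $O(1)$ of $L\mathcal D$, where $\mathcal D$ is the set of $d\in\R_{\ge0}^K$ with
\begin{align}
\sum_{k=1}^K d_k+(K-1)d_i+d_j\le K-1,\qquad d_i+d_j\le1,\qquad\text{for all } i\ne j. \label{eq:poly}
\end{align}
In particular, $C_s=\frac{K-1}{2}L+O(1)$.
\end{Theo}

\begin{Theo}\label{th:icpartial}
For the interference channel with fading gains and $m\le K-1$,
\begin{align}
\frac{K-1}{2}L-O(1)\le C_s\le\frac{K-1}{2}L+O(\log L).
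\end{align}
\end{Theo}

Section~\ref{sec:mac} proves Theorems~\ref{th:fixed} and \ref{th:fading}, together with the next two corollaries. Section~\ref{sec:ic} proves Theorems~\ref{th:ic} and \ref{th:icpartial}.

\begin{Cor}\label{cor:helper}
In the settings of Theorems~\ref{th:fixed} and \ref{th:fading}, the wiretap channel with $K-1$ helpers has capacity $\frac{K-1}{K}L+O(1)$, whichever transmitters are informed. For $m=0$, the capacity region of the multiple access wiretap channel is within $O(1)$ of $\{R_i\ge0,\ \sum_iR_i\le\frac{K-1}{K}L\}$.
\end{Cor}

\begin{Cor}\label{cor:known}
Fix $h$ and a vector $a$, both with nonzero entries. Let $a^{(u)}$ be $a$ with entries $1$ and $u$ exchanged. Suppose that a multiple access code must be secure against each of the $K$ eavesdroppers with gains $g_i=h_ia_i^{(u)}$, $u\in[K]$, all of which are known to every transmitter. Then its sum rate is at most $\frac{K-1}{K}L+O(1)$, with a constant depending on $h$ and $a$.
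\end{Cor}

Corollary~\ref{cor:known} shows that $K$ known, non-colluding eavesdroppers can be as harmful as an unknown one. This contrasts with compound channels having finitely many generic states, where alignment remains effective \cite{gjw,khisti}.

Table~\ref{tab} compares the networks. In the multiple access channel, the first informed transmitter brings no gain, and each further one does. In the interference channel, there is no gain until every transmitter is informed.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
Channel model & $m=0$ & $1\le m\le K-1$ & $m=K$\\ \hline
Wiretap channel with $K-1$ helpers & $\frac{K-1}{K}$ & $\frac{K-1}{K}$ & $\frac{K-1}{K}$\\ \hline
Multiple access wiretap channel & $\frac{K-1}{K}$ & $\frac{m(K-1)}{m(K-1)+1}$ & $\frac{K(K-1)}{K(K-1)+1}$\\ \hline
Interference channel (fading) & $\frac{K-1}{2}$ & $\frac{K-1}{2}$ & $\frac{K(K-1)}{2K-1}$\\ \hline
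\end{tabular}
\caption{Sum s.d.o.f.\ with $m$ informed transmitters. The values for $m=0$ are from \cite{mxu}, and those for $m=K$ are from \cite{xu1,xu2}.}
\label{tab}
\end{table}

\section{Proofs of Theorems~\ref{th:fixed} and \ref{th:fading}}\label{sec:mac}

We put $S_i=h_iX_i$ and $a_i=g_i/h_i$, so that
\begin{align}
Y=\sum_iS_i+N,\qquad Z=\sum_ia_iS_i+N_Z.
\end{align}
Conditioning on the gains is implicit throughout. A subscript $-i$ denotes all indices other than $i$.

\subsection{Achievability for the Multiple Access Wiretap Channel}

We use the standard random binning result \cite{ty,xu2}.

\begin{Lem}\label{lem:code}
Consider a memoryless channel with independent inputs $V_i$ and outputs $Y_i$ and $Z$. Suppose that $R_i'>I(V_i;Z|V_{-i})$ and $R_i+R_i'<I(V_i;Y_i)$ for all $i$. For i.i.d.\ codebooks with message rates $R_i$ and randomization rates $R_i'$, the ensemble averages of the error probability and of $\frac1nI(W;Z^n)$ tend to zero.
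\end{Lem}

Below, $c_0>0$ is a constant small enough to meet the power constraints.

\subsubsection{Fixed Channel Gains}

It suffices to bound the mutual informations in Lemma~\ref{lem:code} uniformly over a set of $g$ of probability at least $1-\epsilon/2$. Indeed, the law of the $V_i$ will not depend on $g$. Dominated convergence and Markov's inequality then give one set of codebooks that satisfies \eqref{eq:req} outside a set of probability $\epsilon$.

Let $m\ge1$ first. Take $Q=\lceil 2^{L/(D+1)}\rceil$ and $\theta=c_0\sqrt P/Q$. Let $U_j$ and $V_{ij}$ be independent and uniform on $\{0,\dots,Q-1\}$, and send
\begin{align}
S_i=\theta\Big(U_i+\sum_{j\ne i}\frac{a_j}{a_i}V_{ij}\Big)\quad(i\in A),\qquad S_i=\theta U_i\quad(i\in B). \label{eq:scheme}
\end{align}
Put $V_i=(V_{ij})_{j\ne i}$. The eavesdropper's signal depends only on the sums $U_j+\sum_{i\in A\setminus\{j\}}V_{ij}$. Hence
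\begin{align}
I(V_i;Z|V_{-i})\le\sum_{j\ne i}\big[H(U_j+V_{ij})-H(U_j)\big]\le K-1.
\end{align}
For decoding, we use the following form of the estimate of Kleinbock and Margulis \cite[Proposition~2.3]{km}. It is obtained by taking all flow times there equal to $\ln(Q\beta^{-1/(D+1)})$ and using a finite cover by balls.

\begin{Lem}\label{lem:km}
Let $c$ be a real-analytic map from a neighborhood of a compact set $\mathcal A\subset\R^K$ to $\R^D$, with $1,c_1,\dots,c_D$ linearly independent on every ball. There are $C,\alpha>0$ such that the following holds for all $Q\ge1$ and $0<\beta<1$. For all $a\in\mathcal A$ outside a set of measure at most $C\beta^\alpha$,
\begin{align}
|k_0+k\cdot c(a)|\ge\beta Q^{-D}\quad\text{for all } k_0\in\mathbb Z,\ k\in\mathbb Z^D,\ 0<\|k\|_\infty\le Q.
\end{align}
\end{Lem}

The $D$ ratios $a_j/a_i$ in \eqref{eq:scheme} are distinct nonconstant monomials, so the lemma applies. Choose $\beta$ so that the exceptional set has probability at most $\epsilon/2$. Outside it, noiseless outputs with different $V$ are at distance at least $\theta\beta Q^{-D}\ge d_0$, where $d_0=c_0\beta2^{-(D+1)}$. Thus $V$ is determined by $Y$ and $\lfloor N/d_0\rfloor$, and $H(V|Y)=O(1)$. Each informed transmitter achieves $(K-1)\log Q-O(1)$, so the sum rate is at least $\frac{D}{D+1}L-O(1)$.

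Now let $m=0$. Take $Q=\lceil2^{L/K}\rceil$, and define $\theta$ and $U_j$ as before. Send $S_1=\theta(U_1+V)$ with $V$ uniform on $[0,1)$, and $S_j=\theta U_j$ for $j\ge2$. Reducing $Y$ modulo $\theta$ gives
\begin{align}
I(V;Y)\ge\log\theta-h(N)=\tfrac{K-1}{K}L-O(1).
\end{align}
Let $U'$ be an independent copy of $U$, and let $\phi$ be the centered Gaussian density of variance two. By Jensen's inequality, $h(Z|V)\ge-\log p(a)$, where $p(a)=\E_{U,U'}\phi(\theta a\cdot(U-U'))$. For $w\ne0$, the density of $a\cdot w$ is $O(1/\|w\|_\infty)$. Also, $\Pr[\|U-U'\|_\infty=s]=O(s^{K-1}Q^{-K})$ for $s\ge1$. Since $K\ge2$,
\begin{align}
\E\, p(a)\le Q^{-K}+O\Big(\sum_{s=1}^{Q}\frac{s^{K-1}}{Q^K}\cdot\frac1{\theta s}\Big)=O(2^{-L}).
\end{align}
As $h(Z)\le L+O(1)$, Markov's inequality gives $I(V;Z)\le\log(1/\epsilon)+O(1)$ outside a set of probability $\epsilon/2$. The rate $\frac{K-1}{K}L-O(1)$ is achievable.

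\subsubsection{Fading Channel Gains}

We use the fact that $\E\log|p|>-\infty$ for every nonzero polynomial $p$ in the gains and their inverses. This holds because the logarithm of the modulus of a nonzero polynomial is locally integrable. All symbols are now independent and Gaussian with variance $P$.

For $m\ge1$, send \eqref{eq:scheme} with $\theta=c_0$, repeating the same symbols over $D+1$ slots. The receiver obtains $D+1$ noisy equations in $\sum_jU_j$ and the $V_{ij}$. Their determinant is not identically zero, because $1$ and the ratios $a_j/a_i$ are linearly independent. Inverting the system gives $I(V_i;Y)\ge(K-1)L-O(1)$ per block. The eavesdropper again sees only the sums $U_j+\sum_iV_{ij}$, so $I(V_i;Z|V_{-i})\le\frac{K-1}{2}$.

For $m=0$, send $S_1(t)=c_0(U_1+\sum_{k=1}^{K-1}t^kV_k)$ and $S_j(t)=c_0U_j$, $j\ge2$, in slots $t=1,\dots,K$. The receiver inverts a Vandermonde matrix, so $I(V;Y)\ge(K-1)L-O(1)$. The matrix $(a_j(t))$ of the jamming symbols at the eavesdropper has a determinant that is not identically zero. Hence $h(Z|V)\ge KL-O(1)$ and $I(V;Z)=O(1)$. In both cases, Lemma~\ref{lem:code} gives the claimed rate.

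\subsection{Converse for the Multiple Access Wiretap Channel}

Signals are now vectors of length $n$, and products are taken slot by slot. For large $n$, the leakage in \eqref{eq:req} and the terms from Fano's inequality are absorbed in $O(n)$.

\subsubsection{Entropies of Sums}

For a random vector $S\in\R^n$, side information $V$ and independent unit noise $N$, define
\begin{align}
\HH(S|V)=h(S+N|V)-h(N)=I(S;S+N|V).
\end{align}

\begin{Lem}\label{lem:sums}
Let $S,T,T'$ be independent given $V$. Let $c$ be determined by $V$, with $C^{-1}\le|c(t)|\le C$ for a constant $C$. Then
\begin{align}
\HH(S|V)&\le\HH(S+T|V),\label{eq:mono}\\
\HH(S+T+T'|V)-\HH(S+T'|V)&\le\HH(S+T|V)-\HH(S|V),\label{eq:sub}\\
\HH(cS|V)&=\HH(S|V)+O(n).\label{eq:scale}
\end{align}
\end{Lem}

The proof is in Appendix~\ref{a:sums}. With $S=0$, \eqref{eq:sub} says that $\HH$ is subadditive.

\subsubsection{The Masking Bound}

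Fix a realization of the gains. We write $J_i$ for a \emph{revealed copy} of $S_i$. This is an independent run of encoder $i$ whose message is included in the conditioning of every $\HH$ in which it appears. For $G\subseteq[K]$, put $S_G=\sum_{i\in G}S_i$ and $J_G=\sum_{i\in G}J_i$. Define
\begin{align}
q=\HH(J_{[K]}),\qquad \ell=\HH(J_B),\qquad \lambda=I(W;Z).
\end{align}
Note that $\ell$ does not depend on $g$, and that $q=\HH(S_{[K]})-I(W;Y)$.

A \emph{mask} $M$ is a linear combination of independent copies of the signals, revealed or not. The \emph{exposure} of user $u$ under $M$ is
\begin{align}
E_u(M)=\HH(S_u+M)-\HH(J_u+M).
\end{align}
This is the information about $W_u$ in $S_u+M+N$, given the revealed messages of $M$. For independent masks $M$ and $M'$,
\begin{align}
E_u(M+M')\le E_u(M)\le E_u(M+M')+\HH(M+M')-\HH(M). \label{eq:exp}
\end{align}
The first inequality is data processing. For the second, apply \eqref{eq:mono} to $\HH(S_u+M)$ and \eqref{eq:sub} to $\HH(J_u+M+M')-\HH(J_u+M)$.

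\begin{Lem}\label{lem:mask}
For every $G\subseteq[K]$ and every mask $M$,
\begin{align}
I(W_G;Y|W_{G^c})\le\HH(M)+\sum_{u\in G}E_u(M).
\end{align}
\end{Lem}

\noindent\textbf{Proof.} The left side equals $\HH(S_G+J_{G^c})-\HH(J_{[K]})$. By \eqref{eq:mono} and subadditivity, it is at most
\begin{align}
\HH(S_G+J_{G^c}+M)-\HH(J_{[K]}+M)+\HH(M).
\end{align}
Replace $S_u$ by $J_u$ in the first term, for one $u\in G$ at a time. By the first inequality in \eqref{eq:exp}, each replacement lowers that term by at most $E_u(M)$. \hfill$\Box$

\medskip
Let $b^u=(a_j/a_u)_{j\ne u}$. Secrecy provides a mask for each user: by \eqref{eq:scale},
\begin{align}
E_u\Big(\sum_{j\ne u}b^u_jJ_j\Big)=I(W_u;Z|W_{-u})+O(n)\le\lambda+O(n). \label{eq:hide}
\end{align}
This mask involves informed encoders, so it changes with the eavesdropper's state in an uncontrolled way. We therefore use only the blind encoders. For a list $b$ of $K-1$ coefficients, let
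\begin{align}
M(b)=\sum_jb_j\Lambda_j,
\end{align}
where the $\Lambda_j$ are independent copies of $J_B$. The order of the list is immaterial.

\begin{Lem}\label{lem:blindmask}
For every user $u$,
\begin{align}
\HH(M(b^u))&\le(K-1)\ell+O(n),\\
E_u(M(b^u))&\le\lambda+|A\setminus\{u\}|\,(q-\ell)+O(n).\label{eq:blindmask}
\end{align}
\end{Lem}

\noindent\textbf{Proof.} The first bound follows from subadditivity and \eqref{eq:scale}. For the second, put $M=M(b^u)$ and $M'=\sum_{j\in A\setminus\{u\}}b^u_jJ_j$. For $j\in B$, the sum $\Lambda_j$ contains a copy of $J_j$. Thus $M+M'$ is the mask in \eqref{eq:hide} plus independent terms, and $E_u(M+M')\le\lambda+O(n)$. Now add the terms of $M'$ to $M$ one at a time. By Lemma~\ref{lem:sums}, each addition increases $\HH$ by at most
\begin{align}
\HH(b^u_j\Lambda_j+b^u_jJ_j)-\HH(b^u_j\Lambda_j)=\HH(J_B+J_j)-\ell+O(n)\le q-\ell+O(n).
\end{align}
The second inequality in \eqref{eq:exp} completes the proof. \hfill$\Box$

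\medskip
Assume $m\ge1$; the bound for $m=1$ also applies to $m=0$. Split the users into the $m$ groups $B\cup\{1\},\{2\},\dots,\{m\}$. Since the messages are independent, $I(W;Y)\le\sum_GI(W_G;Y|W_{G^c})$. Apply Lemma~\ref{lem:mask} with the mask $M(b^i)$ to the group containing $i\in A$. Lemma~\ref{lem:blindmask} then gives
\begin{align}
I(W;Y)\le m(K-1)\ell+m(m-1)(q-\ell)+\sum_{u\in B}E_u(M(b^1))+m\lambda+O(n). \label{eq:main}
\end{align}
It remains to bound the exposure of a blind user under the mask of user 1.

\subsubsection{Fixed Channel Gains}

Call a state $a$ \emph{good} if \eqref{eq:req} holds there. In a good state, $\lambda=O(n)$ and $q\le\bar q+O(n)$, where $\bar q=n(L-R)$. Let $a^{(u)}$ be $a$ with entries $1$ and $u$ exchanged. We need a good state $a$ for which $a^{(u)}$ is also good for all $u\in B$.

The density of $a$ is $\nu(a)=\prod_i|h_i|f(h_ia_i)$. Let $\nu_*(a)$ be the minimum of $\nu$ over all permutations of $a$, and define
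\begin{align}
\epsilon_0(h)=\frac1K\int\nu_*(a)\,da.
\end{align}
Almost surely, $f$ is positive and approximately continuous at every $h_i$. The set $\{s: f(h_is)>f(h_i)/2\text{ for all }i\}$ then has Lebesgue density one at $s=1$. The function $\nu_*$ is positive on the $K$th power of this set, so $\epsilon_0(h)>0$.

Since $\nu_*$ is symmetric and at most $\nu$, the states for which $a$ or some $a^{(u)}$ is not good have $\nu_*$-mass at most $K\epsilon$. For $\epsilon<\epsilon_0(h)$, the required state therefore exists.

Fix such an $a$ and let $u\in B$. The list $b^u$ in state $a^{(u)}$ is a rearrangement of the list $b^1$ in state $a$. The exposure $E_u(M(b))$ involves only blind encoders, so it depends on the state only through the list $b$. Applying \eqref{eq:blindmask} in state $a^{(u)}$ gives
\begin{align}
E_u(M(b^1))\le m(\bar q-\ell)+O(n). \label{eq:transfer}
\end{align}
Substitute this in \eqref{eq:main}. As $m(m-1)+(K-m)m=m(K-1)$, the quantity $\ell$ cancels:
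\begin{align}
nR\le m(K-1)\,\bar q+O(n)=Dn(L-R)+O(n). \label{eq:final}
\end{align}
This proves Theorem~\ref{th:fixed}. It also proves Corollary~\ref{cor:known}, because a single code that serves all $K$ states is a special case of a code with $m=1$.

\subsubsection{Fading Channel Gains}

With fading, exchanging two entries of $a$ in every slot can produce an atypical sequence of gains. We use the following lemma instead.

Let $x=(x(t))_{t\le n}$, with $x(t)\in\R^k$, $k\le K$, and $\sum_t\E\|x(t)\|^2=O(nP)$. Let $V$ be side information. Call a coefficient sequence $\gamma$ \emph{admissible} if its entries are bounded by a constant and it is independent of $x$ given $V$. Call it \emph{generic} if, in addition, its entries are independent given $V$, with densities bounded by a constant. Write $\gamma\cdot x$ for the sequence $\gamma(t)\cdot x(t)$. Conditioning on $V$ and on the coefficients is implicit.

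\begin{Lem}[Box lemma]\label{lem:box}
For each $0<\eta\le1$, there are a discrete function $U$ of $(x,V)$ and a number $0\le\rho\le n\lceil L\rceil$ with the following properties, where $\kappa=\eta\rho-n\log(1-2^{-\eta})$. For generic $\gamma$ and admissible $\gamma'$,
\begin{align}
H(U|\gamma\cdot x+N)&\le3\kappa+O(n),\label{eq:boxa}\\
\HH(\gamma\cdot x|U)&\ge nL-\rho-3\kappa-O(n),\label{eq:boxb}\\
\HH(\gamma'\cdot x|U)&\le nL-\rho+O(n).\label{eq:boxc}
\end{align}
If the pairs $(W_i,x_i)$, $i\le k$, are independent given $V$, then also
\begin{align}
I(W_j,x_j;W_{-j},x_{-j}|U)\le\kappa. \label{eq:boxd}
\end{align}
The implied constants do not depend on $\eta$.
\end{Lem}

The proof is in Appendix~\ref{a:box}. By the chain rule, $\HH(\gamma\cdot x)=I(U;\gamma\cdot x+N)+\HH(\gamma\cdot x|U)$, and likewise for $\gamma'$. Hence $\HH(\gamma'\cdot x)\le\HH(\gamma\cdot x)+6\kappa+O(n)$. With $\eta=1/L$, we recover the bound of \cite{dj}:
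\begin{align}
\HH(\gamma'\cdot x)\le\HH(\gamma\cdot x)+O(n\log L). \label{eq:ais}
\end{align}

Now average \eqref{eq:blindmask} and \eqref{eq:main} over the gains. The average of $\lambda$ is $O(n)$, and that of $q$ is at most $\bar q+O(n)$. Let $u\in B$. Given $h$, both
\begin{align}
g_1(1,b^1)=\big(g_1,(g_jh_1/h_j)_{j\ne1}\big)\quad\text{and}\quad g_u(1,b^u)=\big(g_u,(g_jh_u/h_j)_{j\ne u}\big)
\end{align}
are generic for $x=(S_u,(\Lambda_j)_j)$ and for $x=(J_u,(\Lambda_j)_j)$. Here $V$ consists of $h$ and the revealed messages. By \eqref{eq:scale} and \eqref{eq:ais}, used in both directions, the averages of $E_u(M(b^1))$ and $E_u(M(b^u))$ differ by $O(n\log L)$.

Thus the averaged form of \eqref{eq:transfer}, and hence \eqref{eq:final}, holds with error $O(n\log L)$. For $m=K$, the set $B$ is empty and the error is $O(n)$.

\subsubsection{A Constant Gap with No Eavesdropper CSIT}\label{sec:const}

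Let $m=0$. Apply Lemma~\ref{lem:box} to $x=X=(X_1,\dots,X_K)$ with $V=h$ and $\gamma=g$, and put $e=\kappa+n$. We derive two inequalities that hold in the interference channel as well.

First, let $\tilde X_i=X_i+\sigma\tilde N_i$, with independent unit noises $\tilde N_i$. For a small constant $\sigma$, every channel output can be generated from $\tilde X$ by adding independent noise. Hence $H(W|\tilde X)=O(n)$. By secrecy and \eqref{eq:boxa},
\begin{align}
nR&\le H(W|Z,U)+O(e)\le I(W,X;\tilde X|Z,U)+O(e)\nonumber\\
&=I(X;\tilde X|U)-I(X;Z|U)+O(e)\nonumber\\
&\le\sum_j\HH(X_j|U)-\HH(g\cdot X|U)+O(e). \label{eq:penalty}
\end{align}

Second, suppose that a receiver with output $Y$ decodes $W_G$, and let $j\notin G$. We have $I(W;U)\le I(W;Z)+H(U|Z)=O(e)$. Therefore
\begin{align}
n\sum_{i\in G}R_i&\le I(W_G;Y|U)+O(e)\le h(Y|U)-h(Y|W_{-j},X_{-j},U)+O(e)\nonumber\\
&\le nL-\rho-\HH(X_j|U)+O(e), \label{eq:role}
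\end{align}
where the last step uses \eqref{eq:boxc}, \eqref{eq:boxd} and \eqref{eq:scale}.

Add \eqref{eq:role}, with $G=[K]\setminus\{j\}$, over all $j$. Combining the sum with \eqref{eq:penalty} and \eqref{eq:boxb}, we get
\begin{align}
KnR\le(K-1)(nL-\rho)+C_1\big(\eta\rho-n\log(1-2^{-\eta})+n\big), \label{eq:absorb}
\end{align}
where $C_1\ge1$ does not depend on $\eta$. Choose $\eta=1/C_1$. The total coefficient of $\rho$ is then nonpositive, so $KR\le(K-1)L+O(1)$. This proves Theorem~\ref{th:fading}.

For Corollary~\ref{cor:helper}, let $u$ be the transmitter with a message. Lemma~\ref{lem:mask} with the mask in \eqref{eq:hide} gives $nR\le(K-1)\bar q+O(n)$, whichever transmitters are informed. Our schemes for $m=0$ attain this bound to within $O(1)$ with a single message. Time sharing among the users gives the stated region.

\section{Proofs of Theorems~\ref{th:ic} and \ref{th:icpartial}}\label{sec:ic}

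\subsection{Achievability for the Interference Channel}

By time sharing, it suffices to treat each of the finitely many vertices $d$ of $\mathcal D$. Choose a block length $T$ for which all $n_i=Td_i$ are integers, and put $t_j=T-\max_{i\ne j}n_i$. The constraints \eqref{eq:poly} give $t_j\ge n_j$ and $\sum_j(t_j-n_j)\ge T$. We can therefore partition $[T]$ into sets $F_j$ of sizes $k_j\le t_j-n_j$.

Suppose first that each cross gain is constant over the block, while the direct gains and the eavesdropper's gains are i.i.d. Let $\mathbf H_j$ be the diagonal matrix of the direct gains of user $j$. Let $\mathcal P_s\subseteq\R^T$ consist of the values at $1,\dots,T$ of the polynomials of degree less than $s$. Let $\mathbf C_j$ be an $n_j\times T$ matrix with kernel $\mathcal P_{T-n_j}$. Any $n_j$ of its columns are independent, since a nonzero vector in the kernel has more than $n_j$ nonzero entries.

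Consider the map
\begin{align}
\mathbf A_j:\mathcal P_{n_j+k_j}\to\R^{n_j+k_j},\qquad \mathbf x\mapsto(\mathbf C_j\mathbf H_j\mathbf x,\ \mathbf x|_{F_j}),
\end{align}
written in a fixed basis. Its determinant is a nonzero polynomial in $\mathbf H_j$. To see this, let $\mathbf H_j$ be the indicator of $n_j$ positions outside $F_j$. A vector in the kernel then has $n_j+k_j$ zeros, and so vanishes.

Transmitter $j$ sends
\begin{align}
\mathbf x_j=c_0\operatorname{adj}(\mathbf A_j)(\mathbf v_j,\mathbf u_j),
\end{align}
with $n_j$ message symbols $\mathbf v_j$ and $k_j$ jamming symbols $\mathbf u_j$, all independent and Gaussian with variance $P$. For $j\ne i$, we have $\mathbf x_j\in\mathcal P_{T-n_i}$. Applying $\mathbf C_i$ at receiver $i$ therefore removes all interference, and leaves $c_0\det(\mathbf A_i)\mathbf v_i$ plus noise. Hence
\begin{align}
I(\mathbf v_i;\mathbf Y_i)\ge n_iL-O(1). \label{eq:icrate}
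\end{align}

At the eavesdropper, the $T$ jamming symbols are multiplied by a $T\times T$ matrix whose determinant is a polynomial in the gains. If each $g_j$ is the indicator of $F_j$, this matrix is diagonal, with entries $c_0\det\mathbf A_j$. The polynomial is thus nonzero. It follows that $h(\mathbf Z|\mathbf v)\ge TL-O(1)$, so
\begin{align}
I(\mathbf v_i;\mathbf Z|\mathbf v_{-i})\le I(\mathbf v;\mathbf Z)=O(1).
\end{align}

It remains to create such blocks, which we do as in \cite{ngjv}. Draw in advance a long i.i.d.\ list of nominal blocks of legitimate gains with the above distribution. Each nominal slot has the law of $h(t)$. Quantize the gains with step $P^{-1/2}$. Assign each actual slot, as it arrives, to an unused nominal slot with the same quantized gains. By the law of large numbers, $1+o(1)$ actual slots per nominal slot suffice with probability tending to one.

The precoders use the nominal gains. The mismatch adds interference of bounded power, which changes only the constant in \eqref{eq:icrate}. The eavesdropper's gains are independent of the assignment. Lemma~\ref{lem:code} now gives the rates $d_iL-O(1)$.

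The point $d_i=\frac{K-1}{2K}$ lies in $\mathcal D$. This gives the lower bounds on $C_s$ in both theorems.

\subsection{Converse for the Interference Channel}

\subsubsection{No Eavesdropper CSIT}

Fix $i\ne j$. Use \eqref{eq:role} at receiver $i$ to bound $\HH(X_k|U)$ for every $k\ne i$, and at receiver $j$ to bound $\HH(X_i|U)$. With \eqref{eq:penalty} and \eqref{eq:boxb}, this gives
\begin{align}
n\big(R+(K-1)R_i+R_j\big)\le(K-1)(nL-\rho)+O(e).
\end{align}
Choosing $\eta$ as in \eqref{eq:absorb} yields $R+(K-1)R_i+R_j\le(K-1)L+O(1)$. Averaging over $(i,j)$ gives $2R\le(K-1)L+O(1)$.

For the other constraints, put $\alpha_k=\HH(X_k)$ and $q_i=\HH(\sum_{k\ne i}h_{ki}X_k)$. Fano's inequality gives, for every $m$,
\begin{align}
nR_i\le\HH\Big(\sum_kh_{ki}X_k\Big)-q_i+O(n)\le nL-q_i+O(n). \label{eq:qi}
\end{align}
By Lemma~\ref{lem:sums}, $nR_j\le\alpha_j+O(n)\le q_i+O(n)$. Hence $R_i+R_j\le L+O(1)$. We conclude that $\mathcal C\subseteq(L+O(1))\mathcal D$, which proves Theorem~\ref{th:ic}.

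\subsubsection{Partial Eavesdropper CSIT}

It suffices to assume that transmitter $K$ is blind. The derivation of \eqref{eq:penalty} with constant $U$ is valid for every $m$, and gives
\begin{align}
nR\le\sum_k\alpha_k-\HH(g\cdot X)+O(n). \label{eq:pen0}
\end{align}
We will replace the other inputs by copies of the blind input, so that \eqref{eq:ais} applies.

Let $K\ge3$. Let $\pi$ be a permutation of $[K-1]$ without fixed points, and let $X'$ be an independent, unrevealed copy of $X_K$. For $k<K$, put $c_k=h_{K\pi(k)}/h_{k\pi(k)}$ and
\begin{align}
s_k=\HH(X_k+c_kX')-\alpha_k\ge0.
\end{align}
Both $X_k$ and $X_K$ interfere at receiver $\pi(k)$, so $\alpha_k+s_k\le q_{\pi(k)}+O(n)$. Lemma~\ref{lem:sums} gives
\begin{align}
\HH(g_KX_K+g_1c_1X')&\le\HH\big(g_KX_K+g_1(X_1+c_1X')\big)\nonumber\\
&\le\HH(g\cdot X)+s_1+O(n). \label{eq:icone}
\end{align}
Starting from \eqref{eq:qi} at receiver $K$, the same lemma gives
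\begin{align}
nR_K&\le\HH(h_{KK}X_K+h_{2K}X_2)-\alpha_2+O(n)\nonumber\\
&\le\HH\big(h_{KK}X_K+h_{2K}(X_2+c_2X')\big)-\HH(X_2+c_2X')+s_2+O(n)\nonumber\\
&\le\HH(h_{KK}X_K+h_{2K}c_2X')-\alpha_K+s_2+O(n). \label{eq:ictwo}
\end{align}
The coefficients $(g_K,g_1c_1)$ are generic for $(X_K,X')$. Thus \eqref{eq:ais}, \eqref{eq:icone} and \eqref{eq:ictwo} imply
\begin{align}
nR_K\le\HH(g\cdot X)-\alpha_K+s_1+s_2+O(n\log L).
\end{align}
Adding \eqref{eq:pen0} and using \eqref{eq:qi}, we obtain
\begin{align}
n(R+R_K)\le\sum_{i<K}q_i+O(n\log L)\le n(K-1)L-n(R-R_K)+O(n\log L).
\end{align}
Hence $2R\le(K-1)L+O(\log L)$.

Now let $K=2$. Here $J_i$ denotes a revealed copy of $X_i$, and exposures are defined with $X_i$ in place of $S_i$. Put $b=g_2/g_1$, $c=h_{22}/h_{12}$ and $c'=h_{21}/h_{11}$. As in \eqref{eq:hide}, secrecy gives $E_1(bJ_2)=O(n)$. Decoding at receiver 1 and \eqref{eq:exp} then give
\begin{align}
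nR_1\le E_1(c'X_2)+O(n)\le\HH(c'X_2+bJ_2)-\alpha_2+O(n).
\end{align}
Decoding at receiver 2 gives $\HH(X_1+cJ_2)\le n(L-R_2)+O(n)$. By \eqref{eq:ais}, followed by the steps in \eqref{eq:icone},
\begin{align}
\HH(c'X_2+bJ_2)&\le\HH(g_2X_2+g_1cJ_2)+O(n\log L)\nonumber\\
&\le\HH(g\cdot X)+n(L-R_2)-\alpha_1+O(n\log L).
\end{align}
Combining these bounds with \eqref{eq:pen0} yields $2R\le L+O(\log L)$. This proves Theorem~\ref{th:icpartial}.

\section{Conclusions}

We determined the sum s.d.o.f.\ with partial eavesdropper CSIT for the multiple access wiretap channel and for the fading interference channel. We also obtained constant-gap results for the fixed-gain multiple access wiretap channel with any number of informed transmitters, and for the capacity regions of all three fading networks with none.

Three questions remain open. We do not know whether the $\log\log P$ term is needed for fading gains with $1\le m\le K-1$. Theorem~\ref{th:fixed} does not cover outage probabilities $\epsilon\ge\epsilon_0(h)$. Finally, our converses for the interference channel require fading.

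\begin{appendices}

\section{Proof of Lemma~\ref{lem:sums}}\label{a:sums}

We omit the conditioning on $V$. By independence,
\begin{align}
\HH(S+T)-\HH(S)=I(T;S+T+N).
\end{align}
This is nonnegative, which gives \eqref{eq:mono}. It cannot increase when $T'$ is added to the observation, which gives \eqref{eq:sub}.

For \eqref{eq:scale}, both $\HH(cS)$ and $\HH(S)$ lie between $I(S;S+CN)$ and $I(S;S+N/C)$. These differ by at most $2n\log C$, because $h(S+N/C)\le h(S+CN)$.

\section{Proof of Lemma~\ref{lem:box}}\label{a:box}

Rounding $L$ up to an integer changes only the $O(n)$ terms. We carry out the construction for each value of $V$, with $\mu$ the conditional law of $x$, and expectations include $V$. All norms are maximum norms.

\textbf{Choice of the box.} For $r\in\{0,\dots,L\}^n$, put $|r|=\sum_tr_t$ and
\begin{align}
w(r)=(1-2^{-\eta})^n2^{-\eta|r|},\qquad\text{so that}\qquad\sum_rw(r)\le1.
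\end{align}
Let $\mathcal B_r(x)$ be the set of $x'$ with $\|x'(t)-x(t)\|\le2^{L-r_t}$ for every $t$ with $r_t\ge1$. Partition the input space by a grid of side $2^{L-r_t}$ in these slots, leaving the slots with $r_t=0$ undivided. Let $\mathcal Q_r(x)$ be the cell containing $x$.

Let $r(x)$ be the first maximizer in
\begin{align}
\Phi(x)=\max_r\frac{2^{|r|}\mu(\mathcal B_r(x))}{w(r)}.
\end{align}
Define $U=(r(x),\mathcal Q_{r(x)}(x))$ and $\rho=\E|r(x)|$. Then $\kappa=-\E\log w(r(x))$. Put $\xi=-\E\log\mu(\mathcal Q_{r(x)}(x))$, which is finite by the power constraint.

\textbf{Three estimates.} The weights $w(r)\mu(\mathcal Q)$ sum to at most one over all pairs $(r,\mathcal Q)$. Hence
\begin{align}
H(U)\le\xi+\kappa. \label{eq:HU}
\end{align}

Next, $\mathcal B_r(x)$ is covered by $\mathcal Q_r(x)$ and its neighbors, which are at most $3^{kn}$ cells in all. For each fixed $r$, this gives $\E[\mu(\mathcal B_r(x))/\mu(\mathcal Q_r(x))]\le3^{kn}$. Sum with the weights $w(r)$, keep only the term $r=r(x)$, and use Jensen's inequality:
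\begin{align}
\E\log\frac{w(r(x))\,\mu(\mathcal B_{r(x)}(x))}{\mu(\mathcal Q_{r(x)}(x))}\le kn\log3.
\end{align}
It follows that
\begin{align}
\E\log\Phi(x)\le\rho-\xi+2\kappa+O(n). \label{eq:Phi}
\end{align}

Finally, let $\tau_t(x,x')=\min\{2^L,\max\{1,\|x(t)-x'(t)\|\}\}$. Let $s_t$ be the largest integer in $\{1,\dots,L\}$ with $\|x(t)-x'(t)\|\le2^{L-s_t}$, or zero if there is none. Then $x'\in\mathcal B_s(x)$ and $\tau_t\ge2^{L-s_t-1}$. Therefore
\begin{align}
\int\prod_t\frac{2^L}{\tau_t(x,x')}\,d\mu(x')\le2^n\sum_s2^{|s|}\mu(\mathcal B_s(x))\le2^n\Phi(x). \label{eq:pot}
\end{align}

\textbf{Proof of \eqref{eq:boxb}.} Put $Z=\gamma\cdot x+N$, and let $\phi$ again be the centered Gaussian density of variance two. Jensen's inequality over $(\gamma,N)$, with $x$ fixed, gives
\begin{align}
h(Z)\ge-\E\log\int\prod_t\E_\gamma\,\phi\big(\gamma(t)\cdot(x(t)-x'(t))\big)\,d\mu(x').
\end{align}
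For $y\ne0$, the density of $\gamma(t)\cdot y$ is $O(1/\|y\|)$. Since $\phi$ is bounded and integrable, each factor is $O(1/\tau_t)$. By \eqref{eq:pot} and \eqref{eq:Phi},
\begin{align}
h(Z)\ge nL-\rho+\xi-2\kappa-O(n).
\end{align}
Now use $h(Z|U)\ge h(Z)-H(U)$ and \eqref{eq:HU}.

\textbf{Proof of \eqref{eq:boxa}.} For a cell $\mathcal Q$ of depth $r$, with center $c_{\mathcal Q}(t)$ in the divided slots, put
\begin{align}
\psi_{\mathcal Q}=\prod_{t:\,r_t\ge1}\exp\Big(-\frac{|Z(t)-\gamma(t)\cdot c_{\mathcal Q}(t)|}{2^{L-r_t}}\Big).
\end{align}
Given $(Z,\gamma)$, assign to $(r,\mathcal Q)$ the weight $w(r)\mu(\mathcal Q)\psi_{\mathcal Q}/\sum_{\mathcal Q'}\mu(\mathcal Q')\psi_{\mathcal Q'}$, where $\mathcal Q'$ ranges over the cells of depth $r$. These weights sum to at most one. For the true cell, $-\E\log\psi_{\mathcal Q}=O(n)$. Hence
\begin{align}
H(U|Z)\le\kappa+\xi+\E\log\sum_{\mathcal Q'}\mu(\mathcal Q')\psi_{\mathcal Q'}+O(n).
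\end{align}

Fix $x$, and hence $r$, and let $x'\in\mathcal Q'$. The expectation over $(\gamma,N)$ of the $t$th factor of $\psi_{\mathcal Q'}$ is $O(2^{L-r_t}/\tau_t(x,x'))$. This is trivial when $\tau_t\le2^{L-r_t}$, which includes the slots with $r_t=0$, where the factor is one. Otherwise $\|x(t)-c_{\mathcal Q'}(t)\|\ge\tau_t/2$, and the density bound applies.

By Jensen's inequality and \eqref{eq:pot},
\begin{align}
H(U|Z)\le\kappa+\xi+\E\log\Phi(x)-\rho+O(n).
\end{align}
By \eqref{eq:Phi}, this is at most $3\kappa+O(n)$.

\textbf{Proof of \eqref{eq:boxc}.} Put $Y=\gamma'\cdot x+N$, and set $c_{\mathcal Q}(t)=0$ when $r_t=0$. For the true cell, the grid size and the power constraint give
\begin{align}
\sum_t\E\,\frac{|Y(t)-\gamma'(t)\cdot c_{\mathcal Q}(t)|}{2^{L-r_t}}=O(n).
\end{align}
Bound $h(Y|U)$ by the cross entropy with a product of Laplace densities having centers $\gamma'(t)\cdot c_{\mathcal Q}(t)$ and scales $2^{L-r_t}$. This gives $h(Y|U)\le nL-\rho+O(n)$.

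\textbf{Proof of \eqref{eq:boxd}.} Each cell $\mathcal Q$ is a product set across the users. The law of $(W,x)$ given $x\in\mathcal Q$ is therefore a product law. The law given $U=(r,\mathcal Q)$ is a further conditioning of it, at relative entropy $\log(\mu(\mathcal Q)/\Pr[U=(r,\mathcal Q)])$. Mutual information is at most the relative entropy from any product law. The left side of \eqref{eq:boxd} is thus at most $H(U)-\xi$, which is at most $\kappa$ by \eqref{eq:HU}.

\end{appendices}

\end{document}
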